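# A short proof of the classification of shock wavefronts with sign-changing diffusivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berti, Corli and Malaguti classified the shock wavefronts of $u_t=P(u)_{xx}+g(u)$ when the diffusivity $P'$ is positive–negative–positive and $g$ is bistable, with its interior zero where $P'<0$. We give a short, self-contained proof of their theorem. One integration of the equation determines the shape of every front. The speed is then the fixed point of a contraction of $\mathbb R$, with contraction constant one minus the height of the jump. The proof needs only $P\in C^1$ and makes no assumption on the number of jumps.

## 1. The theorem

Let $0<\alpha<\gamma<\beta<1$, $P\in C^1[0,1]$, $g\in C[0,1]$ and $D=P'$. We assume throughout that

$$
\begin{gathered}
D>0 \text{ on }(0,\alpha)\cup(\beta,1),\qquad D<0\text{ on }(\alpha,\beta),\\
g(0)=g(1)=0,\qquad g<0\text{ on }(0,\gamma),\qquad g>0\text{ on }(\gamma,1).
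\end{gathered}
\tag{H}
$$

The diffusivity $D$ may vanish at $0$ and $1$.

A *front* with speed $c\in\mathbb R$ is a nonincreasing function $\varphi:\mathbb R\to[0,1]$, with $\varphi(-\infty)=1$ and $\varphi(+\infty)=0$, that solves

$$
P(\varphi)''+c\varphi'+g(\varphi)=0 \tag{1}
$$

in the sense of distributions. We take $\varphi$ left-continuous and identify translates. The *shock wavefronts* from $1$ to $0$ of [1] are the fronts with a finite, nonzero number of jumps.

Put

$$
\mathcal I=\{\ell\in[0,\alpha]:\ P(\beta)\le P(\ell)\le P(1)\}.
$$

For $\ell\in\mathcal I$, let $r=r(\ell)$ be the unique point of $[\beta,1]$ with $P(r)=P(\ell)$. The function $r$ is continuous and strictly increasing. A *staircase* is a function equal to $1$ on $(-\infty,a]$, to $\gamma$ on $(a,b]$ and to $0$ on $(b,\infty)$, for some real $a<b$.

**Theorem.** *Assume (H).*

1. *If $P(1)>P(0)$, then $\mathcal I$ is a closed interval of positive length. For each $\ell\in\mathcal I$ there is exactly one pair $(\varphi,c^*(\ell))$ such that $\varphi$ is a front with speed $c^*(\ell)$ and has a single jump, from $r(\ell)$ to $\ell$. The function $c^*$ is continuous and strictly decreasing on $\mathcal I$. There are no other fronts.*

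2. *If $P(1)=P(0)$, the step from $1$ to $0$ is a front. If also $P(\gamma)=P(0)$, every staircase is a front. These fronts have speed $0$, and there are no others.*

3. *If $P(1)<P(0)$, there are no fronts.*

### Previous results

Under (H) there are no continuous fronts; this is due to Kuzmin and Ruggerini [7]. Shock fronts were observed numerically by Johnston, Baker, McElwain and Simpson [6]. For polynomial coefficients they were studied through regularizations of the equation in [8, 9].

The theorem above, for $P\in C^2$ and profiles with finitely many jumps, is Theorem 1.1 of Berti, Corli and Malaguti [1]. Theirs is the only proof I know of. It uses eleven auxiliary lemmas and propositions [1, §§3–5.2]. It also imports four results from three earlier papers of the same authors:

- existence and uniqueness of semi-wavefronts;
- their monotone dependence on the speed;
- a threshold speed for passing continuously through a zero of $D$;
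- a convergence lemma, which gives continuity in the speed.

### What is new

The contribution is the proof, which imports none of these results. It rests on two observations.

- **The shape of a front follows from one identity.** The flux can be integrated from $+\infty$ or from $-\infty$. If the profile takes values in $(\alpha,\beta)$, one formula gives $c\le0$, the other gives $c\ge0$, and equality forces a staircase. This replaces the case analysis on the number and position of the jumps. It also removes the threshold speeds and all phase-plane analysis where $D<0$.

- **The equation for the speed is a contraction.** A single comparison gives both the uniqueness of each half of the front and the Lipschitz estimate (4) below. That estimate replaces the separate proofs of monotonicity, continuity and sign change in $c$ of the matching function of [1].

The remaining tools are standard. The reduction to a first-order equation is classical [4, 5], and its square-root form appears in [2, 3]. The variable $q$ below is used in [8], and gluing two half-fronts is also the construction of [1]. Everything we need about these tools is proved here. Beyond calculus and the elementary theory of distributions, we use only Peano's existence theorem and the contraction principle on $\mathbb R$.

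The proof also covers arbitrary monotone profiles, includes the nonexistence of continuous fronts, and gives an explicit two-sided bound for each speed (Section 5).

## 2. The shape of a front

**Lemma 1.** *If $\varphi$ is a front with speed $c$, then $P(\varphi)$ is locally Lipschitz, $g(\varphi)$ is integrable, and $-P(\varphi)'=j$, where*

$$
j(\xi)=c\varphi(\xi)-\int_\xi^\infty g(\varphi)
=-c\,\bigl(1-\varphi(\xi)\bigr)+\int_{-\infty}^\xi g(\varphi). \tag{2}
$$

*Proof.* Integrating (1) gives $-P(\varphi)'=j:=c\varphi+G$, where $G$ is a primitive of $g(\varphi)$. Thus $P(\varphi)$ equals a primitive of the locally bounded function $-j$ almost everywhere, and hence everywhere by left continuity.

Near each of $\pm\infty$ the function $g(\varphi)$ has one sign, so $j$ has a limit there, possibly infinite. Both limits are $0$, because $P(\varphi)$ is bounded. Hence $G(+\infty)=0$ and $G(-\infty)=-c$, which gives the integrability and (2). ∎

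**Lemma 2.** *Every front is of one of the following two types.*

- **(a)** *It is a staircase, $c=0$, and $P(0)=P(\gamma)=P(1)$.*
- **(b)** *After a translation, it is continuous except at $0$, where it jumps from $r(\ell)$ to some $\ell\in\mathcal I$.*

*Proof.* Let $a=\sup\{\xi:\varphi(\xi)\ge\beta\}$ and $b=\inf\{\xi:\varphi(\xi)\le\alpha\}$. These are finite and $a\le b$.

Suppose $a<b$. On $(a,b)$ we have $\alpha<\varphi<\beta$, so $P(\varphi)$ is nondecreasing. Since $j$ is left-continuous, $j\le0$ at every point of $(a,b)$. Let $\xi\uparrow b$ in the first formula of (2), and $\xi\downarrow a$ in the second. This gives

$$
c\,\varphi(b^-)+\int_b^\infty|g(\varphi)|\le0,
\qquad
-c\,\bigl(1-\varphi(a^+)\bigr)+\int_{-\infty}^a|g(\varphi)|\le0 .
$$

Both $\varphi(b^-)$ and $1-\varphi(a^+)$ are positive. So $c=0$ and both integrals vanish. Therefore $\varphi=0$ on $(b,\infty)$ and $\varphi=1$ on $(-\infty,a)$.

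Now let $\xi\in(a,b)$. If $\varphi(\xi)<\gamma$, the first formula of (2) gives $j(\xi)>0$. If $\varphi(\xi)>\gamma$, the second gives $j(\xi)>0$. Both are impossible, so $\varphi$ is a staircase. Continuity of $P(\varphi)$ gives $P(1)=P(\gamma)=P(0)$.

Suppose instead that $a=b$, and translate this point to $0$. Then $\varphi\ge\beta$ on the left and $\varphi\le\alpha$ on the right. The function $P(\varphi)$ is continuous, and $P$ has a continuous inverse on each of $[0,\alpha]$ and $[\beta,1]$. Hence $\varphi$ is continuous away from $0$, and $P(\varphi(0^-))=P(\varphi(0^+))$. ∎

## 3. Half of a front

Let $c\in\mathbb R$ and $\ell\in[0,\alpha]$. A *$(c,\ell)$-tail* is a continuous nonincreasing function $\psi$ on $[0,\infty)$, with $\psi(0)=\ell$ and $\psi(\infty)=0$, such that

$$
-P(\psi)'=c\psi+q\quad\text{on }(0,\infty),
\qquad\text{where } q(\xi)=\int_\xi^\infty|g(\psi)|<\infty . \tag{3}
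$$

The right-hand side is continuous, so the derivative is classical. We call $q(0)$ the *loss* of the tail. By (2), the right half of a front of type (b) is a tail.

**Lemma 3.** *For each $c\in\mathbb R$ and $\ell\in[0,\alpha]$ there is exactly one $(c,\ell)$-tail. Its loss $A_c(\ell)$ is continuous and strictly increasing in $\ell$, and*

$$
|A_c(\ell)-A_d(\ell)|\le \ell\,|c-d|\qquad(c,d\in\mathbb R). \tag{4}
$$

*Proof.* For $\ell=0$ the only tail is $\psi\equiv0$, with loss $0$. Let $\ell>0$. The function $h=-Dg$ is continuous on $[0,\alpha]$ and positive on $(0,\alpha)$. We shall see that $q=A(\psi)$, where

$$
cu+A(u)>0\quad\text{and}\quad A'(u)=\frac{h(u)}{cu+A(u)}\quad\text{on }(0,\ell),
\qquad A(0^+)=0. \tag{5}
$$

*Step 1: a solution of (5).* Consider

$$
E'=c\sqrt{2\max(E,0)}+h(u),\qquad E(0)=0 .
$$

The right-hand side is continuous and grows sublinearly in $E$. By Peano's theorem there is a solution $E\in C^1[0,\alpha]$.

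Suppose $E(u_0)\le0$ for some $u_0\in(0,\alpha)$. Then the minimum of $E$ on $[0,u_0]$ is attained at some $u_1>0$, where $E(u_1)\le0$ and $E'(u_1)\le0$. But the equation gives $E'(u_1)=h(u_1)>0$. Hence $E>0$ on $(0,\alpha)$.

Put $y=\sqrt{2E}$ and $A_c(u)=y(u)-cu$. Then $A_c'=h/y>0$ on $(0,\alpha)$. So $A_c$ solves (5) for every $\ell$, and it is continuous and strictly increasing on $[0,\alpha]$.

*Step 2: comparison.* Let $A$ and $B$ solve (5) with speeds $c$ and $d$, and put $w=A-B-|c-d|u$. Wherever $w>0$ we have $cu+A>du+B$, and so $w'<0$. Since $w(0^+)=0$, it follows that $w\le0$. Exchanging $A$ and $B$ gives $|A-B|\le|c-d|u$. Thus $A_c$ is the only solution of (5), and these functions satisfy (4).

*Step 3: uniqueness of the tail.* Let $\psi$ be a $(c,\ell)$-tail. It cannot equal $\ell$ on an interval: there (3) would make $q$ constant, whereas $q'=g(\ell)<0$. So $\{0<\psi<\ell\}=(0,L)$ for some $L\in(0,\infty]$, and $\psi=q=0$ on $[L,\infty)$ if $L$ is finite.

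On $(0,L)$ we have $D(\psi)>0$. Hence $\psi$ is $C^1$ there, and so is

$$
j=c\psi+q=-D(\psi)\psi'\ge0 .
$$

A zero of $j$ would be an interior minimum at which $\psi'=0$ and $j'=g(\psi)<0$, which is impossible. So $j>0$ and $\psi'<0$ on $(0,L)$.

We may therefore write $q=A(\psi)$ with $A\in C^1(0,\ell)$ and $A(0^+)=0$. Since $A'(\psi)=g(\psi)/\psi'=h(\psi)/j$, the function $A$ solves (5). By Step 2, $A=A_c$. Thus the loss is $A_c(\ell)$, we have $j=y(\psi)$, and the inverse of $\psi|_{[0,L)}$ is

$$
X(u)=\int_u^\ell\frac{D(s)}{y(s)}\,ds,\qquad 0<u\le\ell. \tag{6}
$$

This determines $\psi$.

*Step 4: existence of the tail.* The integral (6) is finite, even if $\ell=\alpha$. Indeed, $D/y=A_c'/|g|$, and $|g|$ has a positive minimum on $[u,\ell]$. So $X$ is a decreasing homeomorphism from $(0,\ell]$ onto an interval $[0,L)$. Let $\psi$ be its inverse, extended by $0$ on $[L,\infty)$ if $L$ is finite.

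On $(0,L)$ we have $\psi'=-y(\psi)/D(\psi)$, and hence

$$
P(\psi)'=-y(\psi),\qquad A_c(\psi)'=g(\psi).
$$

If $L$ is finite, these identities hold trivially beyond $L$. They then hold at $L$ too, because $P(\psi)$, $A_c(\psi)$ and the right-hand sides are continuous. The second identity gives $q=A_c(\psi)$, and the first is then (3). ∎

## 4. Proof of the theorem

**Gluing.** The functions $\tilde P(u)=-P(1-u)$ and $\tilde g(u)=-g(1-u)$ satisfy (H), with $1-\beta,\,1-\gamma,\,1-\alpha$ in place of $\alpha,\gamma,\beta$. Lemma 3 therefore applies to them. Denote the corresponding loss by $\tilde A$.

Given $c\in\mathbb R$ and $\ell\in\mathcal I$, put $r=r(\ell)$. Let $\psi$ be the $(c,\ell)$-tail for $(P,g)$, and let $\tilde\psi$ be the $(-c,1-r)$-tail for $(\tilde P,\tilde g)$. Define

$$
\varphi(\xi)=
\begin{cases}
1-\tilde\psi(-\xi),&\xi\le0,\\
\psi(\xi),&\xi>0.
\end{cases}
$$

Written in terms of $\varphi$, the two tail equations are

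$$
P(\varphi)'+c\varphi=
\begin{cases}
c-\int_{-\infty}^\xi g(\varphi),&\xi<0,\\[2pt]
\int_\xi^\infty g(\varphi),&\xi>0.
\end{cases}
\tag{7}
$$

These are exactly the two formulas in (2). By Lemmas 1 and 3, $\varphi$ is therefore the only candidate for a front of type (b) with the given $c$ and $\ell$.

Since $P(\ell)=P(r)$, the function $P(\varphi)$ is continuous, so (7) holds in distributions on all of $\mathbb R$. Differentiating it gives

$$
P(\varphi)''+c\varphi'+g(\varphi)=\bigl(T_\ell(c)-c\bigr)\,\delta_0,
\qquad
T_\ell(c):=\tilde A_{-c}(1-r)-A_c(\ell).
$$

Thus $\varphi$ is a front with speed $c$ if and only if $c=T_\ell(c)$.

**The speed.** By (4), $T_\ell:\mathbb R\to\mathbb R$ has Lipschitz constant at most

$$
(1-r)+\ell\le\kappa:=1-(\beta-\alpha)<1 .
$$

So it has exactly one fixed point $c^*(\ell)$. Hence there is exactly one front of type (b), with exactly one speed, for each $\ell\in\mathcal I$.

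**Dependence on $\ell$.** By Lemma 3, for fixed $c$ the number $T_\ell(c)$ is continuous and strictly decreasing in $\ell$. For $\ell,k\in\mathcal I$ put $c=c^*(\ell)$, $d=c^*(k)$ and $\Delta=T_k(c)-T_\ell(c)$. Then

$$
|(d-c)-\Delta|=|T_k(d)-T_k(c)|\le\kappa\,|d-c| .
$$

It follows that $d-c$ has the sign of $\Delta$, and that $|d-c|\le|\Delta|/(1-\kappa)$. Now $\Delta<0$ for $k>\ell$, and $\Delta\to0$ as $k\to\ell$. So $c^*$ is strictly decreasing and continuous.

**The three cases.** The function $P$ maps $\mathcal I$ homeomorphically onto

$$
[P(0),P(\alpha)]\cap[P(\beta),P(1)].
$$

Both intervals have positive length, and $P(\beta)<P(\alpha)$.

- If $P(1)>P(0)$, the intersection is a closed interval of positive length, and so is $\mathcal I$.
- If $P(1)=P(0)$, then $\mathcal I=\{0\}$ and $r(0)=1$. Both tails vanish and $T_0\equiv0$. The front of type (b) is the step from $1$ to $0$, with speed $0$.
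- If $P(1)<P(0)$, then $\mathcal I$ is empty.

By Lemma 2, any other front is a staircase with $c=0$, and this requires $P(0)=P(\gamma)=P(1)$. Conversely, under that condition every staircase solves (1) with $c=0$, because $P(\varphi)$ is constant and $g(\varphi)=0$. ∎

## 5. Two complements

Neither is needed for the theorem.

**Regularity.** Suppose $P\in C^2$, as in [1]. Then a front is $C^2$ near every continuity point at which $D(\varphi)\ne0$. Indeed, near such a point (2) gives $P(\varphi)\in C^1$, so $\varphi\in C^1$ by local inversion of $P$. Applying (2) again gives $P(\varphi)\in C^2$, so $\varphi\in C^2$.

**The size of the speed.** Proposition 5.3 of [1] gives bounds for $c^*$ that are uniform in $\ell$, under the extra assumptions $P(\beta)\ge P(0)$ and $P(\alpha)\le P(1)$. The contraction gives a bound for each individual speed, with no extra assumption.

**Corollary.** *For $\ell\in\mathcal I$ and $r=r(\ell)$, put*

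$$
m=\Bigl(2\int_r^1 Dg\Bigr)^{1/2}-\Bigl(2\int_0^\ell D|g|\Bigr)^{1/2}.
$$

*Then $c^*(\ell)$ has the sign of $m$, and*

$$
|m|\le|c^*(\ell)|\le\frac{|m|}{r-\ell}.
$$

*Proof.* Step 1 of Lemma 3 gives $A_0(u)=\bigl(2\int_0^u h\bigr)^{1/2}$, and likewise for $\tilde A_0$. So $T_\ell(0)=m$.

If $c<d$, then (4) gives $cu+A_c(u)\le du+A_d(u)$. By (5), $A_c'\ge A_d'$, and hence $A_c\ge A_d$. The same holds for $\tilde A$, so $T_\ell$ is nondecreasing. Therefore

$$
c^*-m=T_\ell(c^*)-T_\ell(0)=\theta c^*
$$

for some $\theta\in[0,\,1-(r-\ell)]$. Thus $c^*=m/(1-\theta)$. ∎
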